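\documentclass[prd,aps,twocolumn,amsmath,amssymb]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{How Large Can $r$ Be under Trans-Planckian Censorship in Scalar-Tensor Theory?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shi and Qiu proposed that a nonminimal coupling $f(\phi)R$ relaxes the Trans-Planckian censorship conjecture (TCC) bound on the tensor-to-scalar ratio by a factor $f$, allowing $r\sim10^{-3}$ for reheating near 1 MeV. We replace their estimate by a sharp bound valid for any history. The vacuum tensor spectrum obeys $\cP_T<(2/\pi^2)(k/k_B)^2e^{4N_c}$, where $k_B$ is the comoving Hubble scale at nucleosynthesis and $N_c$ counts the e-folds of Einstein-frame contraction. Stability forces $N_c=0$ in their action, so no enhancement occurs there. In general, a coupling that decreases from $f_i$ to 1 gives an optimal enhancement $f_i^2$. We then show that a beyond-Horndeski extension removes the constraint. For any standard slow-roll model we give an explicit theory, free of ghost and gradient instabilities, with the same expansion history and reheating, and with the same scalar and tensor spectra to one part in $10^7$. It obeys the TCC in both frames for any number of e-folds and becomes general relativity before inflation ends. The price is a highly isotropic initial state.
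\end{abstract}

\maketitle

\section{Introduction}
Inflation \cite{Starobinsky,Guth} accounts for cosmic structure by stretching vacuum fluctuations beyond the Hubble horizon. When it lasts long enough, some of these fluctuations start with wavelengths below the Planck length, where effective field theory cannot describe them \cite{Martin}. The Trans-Planckian censorship conjecture (TCC) \cite{BV} forbids such modes ever to become super-Hubble. In general relativity (GR) it gives
\be
\label{TCC}
e^N<\frac{M_P}{H_e}\,,
\ee
where $N$ is the number of e-folds and $e$ labels the end of inflation.

For instant reheating this implies $r\lesssim10^{-30}$ \cite{BBLV}. A marginally accelerating phase and late reheating raise the limit to $10^{-10}$--$10^{-8}$ \cite{Mizuno,Kamali,Anchordoqui}, which is still far below the experimental target $r\sim10^{-3}$ \cite{LiteBIRD}. Excited initial states can reach the target \cite{Brahma}. For vacuum fluctuations, Shi and Qiu \cite{ShiQiu} used a nonminimal coupling $f(\phi)R$ and obtained
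\be
\label{SQ}
r<10^{-8}f_e\left(\frac{1\,\text{MeV}}{T_{rh}}\right)^2 .
\ee
They concluded that $f_e\gtrsim10^5$ permits an observable $r$, and left open how $f$ returns to unity. A related relaxation was proposed in \cite{Guleryuz}.

In this paper we include the return to GR and determine when a running Planck mass can give large $r$. We first derive the sharp form of the constraint. It shows that the mechanism of \cite{ShiQiu} cannot be completed within its action, and it identifies the missing ingredient. We then supply that ingredient and obtain complete histories with any $r$ up to the observational limit and no restriction on $T_{rh}$.

The construction draws on several known ideas. Wands \cite{Wands} found the family of scale factors that share a given mode equation, and this duality was used to mimic Starobinsky inflation with a bounce in \cite{Guimaraes}. Bouncing cosmologies are known to evade the TCC \cite{CaiPiao,Brandenberger}; in particular, Cai and Piao noted that in bounce inflation only the expansion after the bounce is restricted. Histories that expand in the Jordan frame and contract in the Einstein frame were studied in \cite{Qiu,Ijjas}. The operator that stabilizes a bounce was identified in \cite{CaiEFT,Creminelli16}. Our contributions are the sharp bound, and an explicit action that combines these ideas so as to keep the background and both spectra of a given inflation model while provably satisfying the TCC.

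Section II recalls the constraint in GR. Section III derives the bound and the construction, and Sec.~IV discusses their scope. Throughout, the background is spatially flat and the perturbations are linear and unsourced.

\section{The TCC and its constraint on $r$ in GR}
The TCC applies to every pair of times. In GR it says that $aH$ at any time is smaller than $M_Pa$ at any earlier time. One value of $aH$ is known from observation. Big bang nucleosynthesis (BBN) requires a standard radiation era, with Newton's constant close to its present value \cite{Alvey}, from a temperature $T_B$ of at least about 1 MeV. Setting $a_0=1$ and $g_*=10.75$, entropy conservation gives
\begin{align}
\label{kB}
k_B\equiv a_BH_B&=\left(\frac{4}{11}\right)^{1/3}\sqrt{\frac{\pi^2g_*}{90}}\,\frac{T_0T_B}{M_P}\nonumber\\
&\simeq1.17\times10^4\,\frac{T_B}{1\,\text{MeV}}\ \text{Mpc}^{-1}.
\end{align}

Suppose that the present horizon scale $k_0=H_0\simeq2.25\times10^{-4}\,\text{Mpc}^{-1}$ is inside the horizon at the initial time, so that $a_iH_i\le k_0$. Since $M_Pa_i>k_B$, we have $H_i/M_P<k_0/k_B$. The slow-roll formula $\cP_T=2H^2/(\pi^2M_P^2)$ and the measured amplitude $\cP_S\simeq2.1\times10^{-9}$ \cite{Planck} then give
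\be
\label{GRbound}
r\lesssim3.6\times10^{-8}\left(\frac{1\,\text{MeV}}{T_B}\right)^2 .
\ee
Up to the choice of $k_0$, this is the bound of \cite{Mizuno,Anchordoqui}.

This argument assumes that each mode freezes at horizon exit. The same assumption underlies Eq.~(\ref{SQ}). It can fail when the Planck mass runs quickly, so we shall work with the exact mode equation.

\section{The TCC in Scalar-Tensor Theory}
\subsection{Tensor modes and the TCC in the two frames}
Let matter couple minimally to the Jordan metric $ds^2=a^2(-d\eta^2+d\mathbf{x}^2)$. Primes and dots denote derivatives with respect to $\eta$ and cosmic time $t$. We consider any theory whose tensor action is
\be
\label{ST}
S_T=\frac{M_P^2}{8}\int d\eta\,d^3x\,\hat a^2\left[h_{ij}'^{\,2}-(\partial h_{ij})^2\right],\quad \hat a=a\sqrt f\,,
\ee
with $f>0$, and with $f=1$ and standard cosmology for $\eta\ge\eta_B$. Here $\hat a$ is the Einstein-frame scale factor, which is known to control the tensor spectrum \cite{Creminelli14}. We write $\cH=a'/a$ and $\hat\cH=\hat a'/\hat a$.

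The effective Planck mass is $M_P\sqrt f$, so a mode has Planckian wavelength when $k=M_P\hat a$. Depending on which horizon is used, the TCC requires, for all $\eta\le\tilde\eta$,
\begin{align}
\cH(\tilde\eta)&<M_P\hat a(\eta)\qquad\text{(Jordan frame)},\label{TCCJ}\\
|\hat\cH(\tilde\eta)|&<M_P\hat a(\eta)\qquad\text{(Einstein frame)}.\label{TCCE}
\end{align}
Equation~(\ref{TCCJ}), evaluated at the two ends of inflation, is the condition of \cite{ShiQiu}. Equation~(\ref{TCCE}) is the original conjecture in the Einstein frame, extended to contraction by the absolute value. Our upper bounds need only one of the two, and our models satisfy both.

At $\tilde\eta=\eta_B$ the frames coincide. Either condition therefore implies
\be
\label{floor}
M_P\hat a(\eta)>k_B\qquad\text{for all }\eta\le\eta_B\,.
\ee

\subsection{Sharp constraint on $r$}
Each polarization obeys $h''+2\hat\cH h'+k^2h=0$. For a real solution, the vector $Y=(h,h'/k)$ satisfies
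\be
\label{Y}
Y'=\begin{pmatrix}0&k\\-k&-2\hat\cH\end{pmatrix}Y\,,\qquad
\frac{d|Y|^2}{d\eta}=-4\hat\cH\,\frac{h'^2}{k^2}\,.
\ee
Thus $|Y|$ can grow only while $\hat a$ decreases. Define the total number of e-folds of Einstein-frame contraction after an initial time $\eta_i$,
\be
N_c=\int_{\eta_i}^{\eta_B}\max(-\hat\cH,0)\,d\eta\,.
\ee
Equation~(\ref{Y}) gives $d|Y|^2/d\eta\le4\max(-\hat\cH,0)|Y|^2$. The transfer matrix $T$ from $\eta_i$ to $\eta_B$ therefore has Euclidean operator norm
\be
\label{norm}
\|T\|\le e^{2N_c}.
\ee

Let $\Sigma$ be the symmetrized covariance matrix of $Y$, normalized so that $\Sigma_{11}=\cP_T$. In the instantaneous vacuum at $\eta_i$, $\Sigma$ is the unit matrix times
\be
\cP_i=\frac{2k^2}{\pi^2M_P^2\hat a_i^2}\,.
\ee
For a general state, let $\sigma_k\cP_i$ be the largest eigenvalue of $\Sigma$ at $\eta_i$. The instantaneous vacuum has $\sigma_k=1$. In the Bunch--Davies state of de Sitter space, $\Sigma/\cP_i$ has determinant 1 and trace $2+\hat\cH_i^2/k^2$. Hence $\sigma_k<2.7$ for every mode that starts inside the horizon, and $\sigma_k\to1$ deep inside it.

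The covariance evolves as $\Sigma\to T\Sigma T^{\rm T}$, so $\cP_T\le\sigma_k\|T\|^2\cP_i$ at $\eta_B$. Using Eqs.~(\ref{floor}) and (\ref{norm}), we obtain
\be
\label{main1}
\boxed{\ \cP_T(k)<\frac{2\sigma_k}{\pi^2}\left(\frac{k}{k_B}\right)^2e^{4N_c}\ }
\ee
or, with $\cP_S=2.1\times10^{-9}$,
\be
\label{rbound}
r(k)<3.6\times10^{-8}\,\sigma_k\,e^{4N_c}\left(\frac{k}{k_0}\right)^2\left(\frac{1\,\text{MeV}}{T_B}\right)^2 .
\ee
This is our first result. It assumes no slow roll, no energy condition and no model of reheating. The size of $f$ does not enter. (A different use of BBN to limit tensor modes, for non-accelerating expansion and without the TCC, appears in \cite{Geshnizjani}.)

If $a$ is nondecreasing and $f$ decreases monotonically from $f_i$ to 1, then $-\hat\cH\le-f'/2f$ and $N_c\le\frac12\ln f_i$. In this case
\be
\label{fi2}
r(k)<3.6\times10^{-8}\,\sigma_k\,f_i^2\left(\frac{k}{k_0}\right)^2\left(\frac{1\,\text{MeV}}{T_B}\right)^2 .
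\ee

Neither the constant nor the exponent in Eqs.~(\ref{main1}) and (\ref{fi2}) can be reduced. To see this, set $f_i=\lambda^2$, start in the instantaneous vacuum with $M_P\hat a_i$ just above $k_B$, and take five steps:
\begin{enumerate}
\item increase $a$ by the factor $\lambda$ at fixed $f$, with $\cH=k_B$;
\item hold $a$ and $f$ fixed for a conformal time $\pi/2k$;
\item lower $f$ to 1 at fixed $a$, with $\hat\cH=-k_B$;
\item hold $a$ and $f$ fixed again for a time $\pi/2k$;
\item expand with $\cH=k_B$ until $a=a_B$, and join the radiation era.
\end{enumerate}
The corners can be smoothed with arbitrarily small effect. Throughout, $\hat a\ge\hat a_i$ and $\cH,|\hat\cH|\le k_B$, so both forms of the TCC hold. Also $e^{N_c}=\lambda$.

Let $T_0$ be the transfer matrix obtained by dropping the entries $\pm k$ of Eq.~(\ref{Y}) during steps 1, 3 and 5. These steps then leave $h$ fixed and rescale $v=h'/k$ as $\hat a^{-2}$. Each pause acts as $(h,v)\to(v,-h)$. The first four steps give
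\begin{align}
(h,v)&\to(h,\lambda^{-2}v)\to(\lambda^{-2}v,-h)\nonumber\\
&\to(\lambda^{-2}v,-\lambda^2h)\to(-\lambda^2h,-\lambda^{-2}v)\,,
\end{align}
so the first row of $T_0$ is $(-\lambda^2,0)$. Steps 1, 3 and 5 last a total conformal time $\Delta\le[\ln f_i+\ln(M_P/H_B)]/k_B$. The estimate (\ref{norm}) holds on every subinterval for both evolutions, so Duhamel's formula gives $\|T-T_0\|\le\lambda^2k\Delta$. Therefore
\be
\cP_T\ge(1-k\Delta)^2f_i^2\,\cP_i\,.
\ee
For $k=0.01\,\text{Mpc}^{-1}$ and moderate $f_i$, $k\Delta\lesssim10^{-4}$, and the bound is reached to that accuracy. These histories are tuned to one wavenumber and serve only to establish optimality. Models with realistic spectra are given in Sec.~III\,D.

We now apply the bound to the action of \cite{ShiQiu},
\be
\label{fRP}
S=\int d^4x\sqrt{-g}\left[\frac{M_P^2}{2}f(\phi)R+P(\phi,X)\right]+S_m\,,
\ee
where $X=-(\nabla\phi)^2/2$ and the matter satisfies $\rho+p\ge0$. The background obeys
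\be
-2M_P^2f\dot H=2XP_X+\rho+p+M_P^2(\ddot f-H\dot f)\,.
\ee
Differentiating the Einstein-frame rate $\hat H=(H+\dot f/2f)/\sqrt f$ and using this equation, we find
\be
\label{Hhat}
\frac{d\hat H}{dt}=-\frac{fXP_X+\frac34M_P^2\dot f^2+\frac12f(\rho+p)}{M_P^2f^{5/2}}\,.
\ee
The combination $fXP_X+\frac34M_P^2\dot f^2$ fixes the sign of the gradient term of the scalar perturbation \cite{ShiQiu}. If it is negative, the scalar is a ghost or has a gradient instability. In a stable theory $\hat H$ is therefore nonincreasing. It is positive at BBN, so it was positive at all earlier times, and $N_c=0$. (For the same obstruction in the context of the horizon problem, see \cite{Hu}.)

This is our second result: \emph{for every stable history of the action (\ref{fRP}), Eq.~(\ref{rbound}) holds with $N_c=0$, whatever $f$ and $P$ are.} A nearly flat vacuum spectrum is thus limited to the GR level (\ref{GRbound}), up to the factor $\sigma_k$. Even with an arbitrary tilt, $r<2\times10^{-5}\sigma_k$ at $k=0.005\,\text{Mpc}^{-1}$, near the recombination peak of the $B$ modes. The conclusion also covers the canonical action used in \cite{Guleryuz}.

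The origin of the factor $f_e$ in Eq.~(\ref{SQ}) is now clear. At $T_{rh}\simeq1$ MeV, a large coupling lowers $aH$ to about $k_B/\sqrt{f_e}$. If the coupling stays large, the expansion is too slow for BBN. If it returns to 1, then $aH$ rises to $k_B$ and further modes leave the horizon. Applying the TCC to these modes cancels the gain.

\subsection{Inflation models beyond Horndeski theory}
An observable $r$ requires $N_c>0$, and hence a larger class of theories. We use unitary gauge, in which the scalar is the clock $t$. The lapse is $\mathcal N$, the spatial metric is $\gamma_{ij}$, its extrinsic and intrinsic curvatures are $K_{ij}$ and $R^{(3)}$, and $y=1/\mathcal N-1$. Given smooth positive functions $a(t)$, $f(t)$ and $q(t)$ with $H=\dot a/a>0$, consider
\begin{align}
\label{action}
S=\frac{M_P^2}{2}\int& dt\,d^3x\,\mathcal N\sqrt\gamma\,\Big\{f\big[K_{ij}K^{ij}-K^2\big]\nonumber\\
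&+f(1-\beta y)R^{(3)}-6fH^2\nonumber\\
&-4(1+y)\frac{d(fH)}{dt}+2fqH^2y^2\Big\}\,,
\end{align}
where
\be
\label{beta}
1+\beta=\frac{H\xi}{af}\,,\qquad \xi(t)=\frac{a_e}{H_e}-\int_t^{t_e}af(1+q)\,d\tilde t\,.
\ee
Inside the action, $f$, $H$, $q$ and $\beta$ are prescribed functions of the clock. The covariant form follows from $t\to t(\phi)$ and $1+y\to\sqrt{2X}\,|dt/d\phi|$.

The action belongs to the beyond-Horndeski class $A_2+A_4(K^2-K_{ij}K^{ij})+B_4R^{(3)}$, which propagates two tensor modes and one scalar \cite{GLPV}. It differs from Eq.~(\ref{fRP}) by a cubic Galileon term and by the operator $yR^{(3)}$ of \cite{CaiEFT,Creminelli16}.

For a homogeneous metric with scale factor $b(t)$, the Lagrangian divided by $M_P^2/2$ is
\be
-\frac{6fb\dot b^2}{\mathcal N}-b^3\left[2fH^2\mathcal N(3-qy^2)+4\frac{d(fH)}{dt}\right].
\ee
At $\mathcal N=1$, the equations for $\mathcal N$ and $b$ are $\dot b^2/b^2=H^2$ and
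\be
2\frac{d}{dt}(fb\dot b)-f\dot b^2=b^2\left[3fH^2+2\frac{d(fH)}{dt}\right].
\ee
Both are solved by $b=a$.

Tensor perturbations, $\gamma_{ij}=a^2(e^h)_{ij}$, enter only through $f[K_{ij}K^{ij}-K^2+R^{(3)}]$ and have the action (\ref{ST}). For scalar perturbations take $\gamma_{ij}=a^2e^{2\zeta}\delta_{ij}$ and a longitudinal shift with divergence $s$. Up to spatial total derivatives at quadratic order,
\begin{align}
\mathcal N^2(K_{ij}K^{ij}-K^2)&=-6(H+\dot\zeta)^2+4(H+\dot\zeta)s\,,\\
\sqrt\gamma R^{(3)}&=-ae^\zeta\left[4\partial^2\zeta+2(\partial\zeta)^2\right].
\end{align}
The term $4fH\sqrt\gamma\,s$ is a total derivative. The terms without derivatives of $\zeta$ and without $y$ cancel against $-12fHa^3e^{3\zeta}\dot\zeta$ after integration by parts. The quadratic Lagrangian that remains is
\begin{align}
\frac{\mathcal L}{M_P^2}={}&a^3f\left[-3(\dot\zeta+Hy)^2+2(\dot\zeta+Hy)s+qH^2y^2\right]\nonumber\\
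&+af\left[(\partial\zeta)^2+2(1+\beta)y\,\partial^2\zeta\right].
\end{align}
The shift imposes $y=-\dot\zeta/H$. The last term then becomes $-2\xi\dot\zeta\,\partial^2\zeta$, which equals $-\dot\xi(\partial\zeta)^2$ after integration by parts. Since $\dot\xi=af(1+q)$,
\be
\label{SS}
S_S=M_P^2\int d\eta\,d^3x\,a^2fq\left[\zeta'^2-(\partial\zeta)^2\right].
\ee
Both sectors have positive kinetic terms and unit sound speed at all times.

Finally, let $\epsilon=-\dot H/H^2$, and suppose that $f=1$ and $q=\epsilon$ on an interval $[t_2,t_e]$. Since $d(a/H)/dt=a(1+\epsilon)$, we have $\xi=a/H$ and $\beta=0$ there. The non-curvature terms of the Lagrangian become
\be
-\frac{M_P^2\dot H}{\mathcal N^2}-M_P^2(3H^2+\dot H)=\frac{\dot\phi^2}{2\mathcal N^2}-V(\phi)\,.
\ee
On this interval the theory is exactly GR with a canonical inflaton, and it can be continued as such.

\subsection{Large $r$ without violating the TCC}
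Take any canonical single-field model in GR, which we call the seed. We assume that $0<\epsilon\le1$ up to $t_e$, and that $aH\le a_eH_e$ from $t_e$ until today. The seed may violate Eq.~(\ref{TCC}) by any amount. Choose a time $t_b$ such that $N_b=\ln(a_e/a_b)\ge2$ and
\be
\label{Nb}
e^{N_b}<\frac{M_P}{H_e}\,,\qquad 3H_b<M_P\,.
\ee
We also assume that $\epsilon$ is nondecreasing on $[t_b,t_e]$, as in the usual slow-roll models.

Let $t_1$ be one e-fold before $t_e$, and pick $t_2\in(t_1,t_e)$. Let $\chi$ be a smooth nonincreasing function equal to 1 before $t_1$ and 0 after $t_2$. With $C=3a_b^3H_b$, define
\be
\label{psi}
\psi=1+C\int_\eta^{\eta_e}\frac{\chi\,d\tilde\eta}{a^2}\,,\qquad
\psi_S=1+C\epsilon_b\int_\eta^{\eta_e}\frac{\chi\,d\tilde\eta}{a^2\epsilon}\,.
\ee
Before $t_1$ these are the duality transformations of \cite{Wands}, applied to $a$ and to $a\sqrt\epsilon$. We insert into the action (\ref{action}) the scale factor of the seed, together with
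\be
\label{fq}
f=\psi^2\,,\qquad q=\epsilon\,\frac{\psi_S^2}{\psi^2}\,.
\ee
By Sec.~III\,C, this theory has the Jordan-frame history of the seed and no ghost or gradient instability. After $t_2$ it is identical to the seed, so reheating and BBN are unchanged.

We first check the TCC. For $t\le t_b$ put $x=a_b/a\ge1$. Since $H$ decreases and $aH$ does not, we have $H_b/H\ge1/x$. Using $d\eta/a^2=da/(a^4H)$,
\be
\psi\ge1+\frac{C}{H}\int_a^{a_b}\frac{d\tilde a}{\tilde a^4}=1+\frac{H_b}{H}(x^3-1)\ge x^2 .
\ee
For $t\ge t_b$ we have $\psi\ge1$ and $a\ge a_b$. At all times, therefore,
\be
\hat a=a\psi\ge a_b\,,\qquad a^2\psi\ge a_b^2\,.
\ee
Because $\hat\cH=\cH-C\chi/(a^2\psi)$, it follows that
\be
-3a_bH_b\le\hat\cH\le\cH\le a_eH_e\,.
\ee
By Eq.~(\ref{Nb}), both $a_eH_e$ and $3a_bH_b$ are smaller than $M_Pa_b\le M_P\hat a$. Hence Eqs.~(\ref{TCCJ}) and (\ref{TCCE}) hold for every pair of times up to today, however early inflation starts. The total number of e-folds in Eq.~(\ref{TCC}) has been replaced by the free parameter $N_b$.

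We next compute the spectra. The tensor equation is $(a^2\psi^2h')'+k^2a^2\psi^2h=0$. Setting $w=\psi h$ and using $a^2\psi'=-C\chi$, it becomes
\be
\label{w}
(a^2w')'+k^2a^2w=-C\chi'\,\frac{w}{\psi}\,.
\ee
Before $t_1$ the right-hand side vanishes, and this is the equation of the seed. The canonical variable $\hat ah=aw$ has the same normalization and the same vacuum condition as in the seed. Thus $w=h^{\rm GR}$ exactly for $t\le t_1$.

During the last e-fold,
\be
\label{volterra}
w(\eta)=h^{\rm GR}(\eta)-C\int_{\eta_1}^{\eta}g(\eta,u)\,\chi'(u)\frac{w(u)}{\psi(u)}\,du\,.
\ee
Here $g$ solves the homogeneous equation with $g=0$ and $a^2\partial_\eta g=1$ at $\eta=u$. Since $a$ increases, Eq.~(\ref{Y}) applied to the seed gives $|\partial_\eta g|\le1/a_1^2$. Moreover,
\be
\eta_e-\eta_1\le\frac{1}{a_1H_1}\,,\qquad
\frac{C}{a_1^3H_1}\le\delta\equiv3e^{-2(N_b-1)},
\ee
where both inequalities use the growth of $aH$. So $C|g|\le\delta$. With $\int|\chi'|\,du=1$ and $\psi\ge1$, Eq.~(\ref{volterra}) gives
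\be
\sup|w-h^{\rm GR}|\le\delta\sup|w|\,,
\ee
where the suprema are taken over $[\eta_1,\eta_e]$. Its derivative gives the same bound for $|w'-h^{{\rm GR}\prime}|/(a_1H_1)$. Since $\psi=1$ at $t_e$, we obtain for every $k$
\be
\label{error}
|h(\eta_e)-h^{\rm GR}(\eta_e)|\le\frac{\delta}{1-\delta}\,\sup|h^{\rm GR}|\,.
\ee

For the scalar, Eq.~(\ref{SS}) contains $a^2fq=a^2\epsilon\psi_S^2$. The argument carries over with $a^2\to a^2\epsilon$, $\psi\to\psi_S$ and $C\to C\epsilon_b$ in Eqs.~(\ref{w}) and (\ref{volterra}). The function $a^2\epsilon$ increases in the last e-fold and $\epsilon_b\le\epsilon_1$, so Eq.~(\ref{error}) holds for $\zeta$ with the same $\delta$.

On observable scales the seed modes are frozen long before $t_1$, and the supremum in Eq.~(\ref{error}) is their final amplitude. Therefore
\be
\label{main2}
\boxed{\ \left|\frac{\cP_{T}}{\cP_{T}^{\rm GR}}-1\right|,\ \left|\frac{\cP_{S}}{\cP_{S}^{\rm GR}}-1\right|\le2\delta+O(\delta^2)\ }
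\ee
This is our main result: \emph{each seed model has a counterpart, given by Eqs.~(\ref{action}), (\ref{psi}) and (\ref{fq}), that satisfies the TCC in both frames, is free of ghost and gradient instabilities, and has the same expansion history, the same reheating and, within Eq.~(\ref{main2}), the same spectra.}

The observational limit $r<0.036$ \cite{BK} implies $H<2\times10^{-5}M_P$ once the pivot scale has left the horizon in a slow-roll seed. Then $\ln(M_P/H_e)>10.8$, and $N_b=10$ satisfies Eq.~(\ref{Nb}) for every allowed seed. This choice gives $2\delta<10^{-7}$. For example, the Starobinsky potential with the pivot 55 e-folds before the end yields $n_s\simeq0.96$ and $r\simeq4\times10^{-3}$, with its usual reheating.

The mechanism is simplest to see in the de Sitter limit, where
\be
\sqrt f\simeq1+\left(\frac{a_b}{a}\right)^3 .
\ee
Before $t_b$ the effective Planck length grows faster than any wavelength, so no mode emerges from below it. A mode leaves the horizon with the small amplitude $H/(M_P\sqrt f)$, and then grows as $f^{-1/2}$ to its GR value. In the Einstein frame this is the scale factor of \cite{Wands} that joins a dust-like contraction to de Sitter expansion. The contraction supplies the $N_c$ demanded by Eq.~(\ref{main1}).

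\section{Conclusion and discussion}
We have determined when a running Planck mass reconciles the TCC with observable vacuum tensor modes. The sharp bound (\ref{main1}) depends on $f$ only through the amount of Einstein-frame contraction. That amount vanishes in every stable theory of the form $f(\phi)R+P(\phi,X)$, so the factor $f_e$ in Eq.~(\ref{SQ}) cannot be realized. In the extended action (\ref{action}), the spectra of an ordinary slow-roll model are reproduced with the TCC intact. The result covers $r$ up to the present limit, needs neither late reheating nor an excited state, and includes the return to GR. A detection of $r\sim10^{-3}$ would therefore not refute the conjecture. For a vacuum signal in the class (\ref{ST}), the conjecture would instead imply that $a\sqrt f$ once decreased.

The construction has limitations. The background is not an attractor before $t_b$. Homogeneous shear scales as $1/(a^3f)$, which grows as $a^3$ during that period and decays afterwards, and the homogeneous scalar mode behaves similarly. As in a dust-dominated contraction, the initial state must be very isotropic and close to the background solution. The coefficient functions are also reconstructed from the seed, and we have not derived them from an ultraviolet completion.

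Our analysis is linear. The bispectra need not agree with those of the seed, and we have computed neither them nor the strong-coupling scale of the action. If censorship is imposed at a lower cutoff $\kappa M_P\sqrt f$ with constant $\kappa<1$, the proof is unchanged once $M_P$ is replaced by $\kappa M_P$ in Eq.~(\ref{Nb}). For instance, $N_b=4$ allows $\kappa\sim10^{-3}$ with $\delta<10^{-2}$. It is essential that the cutoff follow the effective Planck mass, as in \cite{ShiQiu} and in the Einstein-frame statement of the conjecture. As in any cosmology obeying the TCC, the present acceleration must also end eventually.

Finally, Shi and Qiu suggested that weak gravity at early times might be the key to large $r$. Our models do have this property, with $G\propto1/f\propto a^6$ in the de Sitter limit. Equation~(\ref{main1}) shows what the suggestion requires: for some period, the Planck length must grow faster than the scale factor.

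\end{document}
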